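\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mumu}{\boldsymbol{\mu}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{Equivariant birational rigidity of three-dimensional intersections of two quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all $G$-del Pezzo threefolds $X\subset\PP^5$ of degree 4 that are not equivariantly birational to a conic bundle or a del Pezzo fibration. They are exactly those for which $G$ has no invariant line in $\PP^5$ and at least eight elements of $G$ preserve every quadric through $X$. If such a threefold is smooth, it is $G$-birationally rigid, and we decide when it is superrigid. If it is singular, it is toric and has exactly two $G$-Mori models.

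Bibliography: 17 titles.
\end{abstract}

\section{Introduction}

The equivariant minimal model program reduces the birational classification of rational threefolds with an action of a finite group $G$ to the study of $G$-Mori fibre spaces and the maps between them. This paper concerns intersections of two quadrics. We work over $\CC$, and ``$G$-birational'' always refers to $G$-equivariant maps.

\begin{definition}
A \emph{$G$-del Pezzo threefold of degree 4} is a complete intersection of two quadrics $X\subset\PP^5$ with terminal singularities, together with a finite group $G\subset\Aut(X)$ such that $\operatorname{rk}\Cl(X)^G=1$.
\end{definition}

\begin{definition}
Let $X$ be a $G$-Mori fibre space over a point. It is \emph{$G$-solid} if it is not $G$-birational to a $G$-Mori fibre space over a base of positive dimension. It is \emph{$G$-birationally rigid} if every $G$-Mori fibre space $G$-birational to $X$ is equivariantly isomorphic to $X$. It is \emph{$G$-birationally superrigid} if every $G$-birational map from $X$ to a $G$-Mori fibre space is an isomorphism.
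\end{definition}

Del Pezzo threefolds of degree 4 are rational, so these properties distinguish conjugacy classes of finite subgroups in the Cremona group $\operatorname{Cr}_3(\CC)$. For $\PP^3$, rigidity and solidity were settled in \cite{CS19} and \cite{CSa}. Both were settled for $(\PP^1)^3$ in \cite{St}, and the rigid cubic threefolds were classified in \cite{CKM}.

Degree 4 was studied by Avilov \cite{Av}, following Prokhorov \cite{Pr}. He asked for which pairs $(X,G)$ there is no $G$-birational map to $\PP^3$, to a quadric, or to a $G$-Mori fibre space over a base of positive dimension. His answer \cite[Theorem 1.6]{Av} is a necessary condition on $X$. Either $X$ is smooth, and is one of three particular threefolds or a member of a one-parameter family, or it is the toric threefold
$$V_4=\{v_0v_0'=v_1v_1'=v_2v_2'\}\subset\PP^5 .$$
He proved rigidity for one smooth threefold and the group $C_2^4\rtimes C_5$, and left the other threefolds open \cite[Theorem 1.8, Remark 1.9]{Av}. Hassett and Tschinkel \cite{HT} later showed that a smooth $X$ is $G$-birational to $\PP^3$ exactly when it contains an invariant line.

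More is known about $V_4$. Its automorphism group is an extension of $S_4\times C_2$ by a torus $T$. Cheltsov, Dubouloz and Kishimoto \cite{CDK} described an equivariant link from $V_4$ to
$$X_{24}=(\PP^1)^3/\langle (z_0,z_1,z_2)\mapsto(-z_0,-z_1,-z_2)\rangle .$$
They showed that solidity requires the image of $G$ in $S_4\times C_2$ to contain $A_4$, and that this suffices when $|G|\ge32\cdot24^4$. The main theorem of \cite{CSa} gives solidity unless the preimage of $A_4$ in $G$ is $A_4$ itself or one of three groups of orders 48, 96 and 324.

We use the following notation:
\begin{itemize}
\item $C_n$ and $D_{2n}$ are the cyclic and dihedral groups of orders $n$ and $2n$;
\item $S_n$ and $A_n$ are the symmetric and alternating groups;
\item $G'\subset G$ is the subgroup that preserves every quadric containing $X$;
\item $G''=G/G'$ is the group induced on the pencil of these quadrics.
\end{itemize}

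The next two theorems answer Avilov's question for all $X$ and all $G$.

\begin{theorem}\label{main1}
For a $G$-del Pezzo threefold $X$ of degree 4 the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $X$ is not $G$-birational to $\PP^3$ or to a quadric in $\PP^4$ with a regular action of $G$, nor to a $G$-Mori fibre space over a base of positive dimension;
\item[\rm(b)] $X$ is $G$-solid;
\item[\rm(c)] $\PP^5$ contains no $G$-invariant line, and $|G'|\ge8$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
Suppose that condition {\rm(c)} holds.
\begin{enumerate}
\item[\rm(1)] If $X$ is smooth, then it is $G$-birationally rigid. It is $G$-birationally superrigid if and only if $|G'|\ge16$ or $G''$ contains $A_4$.
\item[\rm(2)] If $X$ is singular, then $X\simeq V_4$, and the $G$-Mori fibre spaces that are $G$-birational to $X$ are exactly $V_4$ and $X_{24}$.
\end{enumerate}
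\end{theorem}

\begin{remark}
Proposition \ref{cases} makes condition (c) explicit. Every smooth threefold in Avilov's list is superrigid for its full automorphism group. Each of the smooth threefolds that he left open is already rigid, but not superrigid, for a group $A_4\times C_2$ of order 24.
\end{remark}

\section{Intersections of two quadrics and invariant lines}

Let $X$ be a $G$-del Pezzo threefold of degree 4 and $H$ its hyperplane class. By \cite[Lemma 5.1]{Ka88} and the Lefschetz theorem, $\Cl(X)^G=\ZZ H$.

Suppose that $X$ has an equivariant dominant rational map to a curve or a surface, and that the components of the general fibre are uniruled. Then the relative minimal model program shows that $X$ is not $G$-solid. We use this repeatedly.

\begin{lemma}\label{line}
If $\PP^5$ contains a $G$-invariant line, then $X$ is not $G$-solid. If it does not, then $X$ is smooth or $X\simeq V_4$.
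\end{lemma}

\begin{proof}
An invariant line has an invariant complementary subspace, so it gives an invariant pencil in $|H|$. All components of hyperplane sections of $X$ are uniruled. This proves the first claim.

For the second we use Segre symbols as in \cite[\S2]{Av}. The space $\CC^6$ is a direct sum of root spaces, one for each bracket, and these are orthogonal for all quadrics of the pencil. Every bracket is $(k)$ or $(k,1)$. A bracket $(1)$ gives no singular point, a bracket $(1,1)$ gives two, which span its root space, and any other bracket gives one.

There are at most three singular points of the last kind, and they span an invariant linear subspace contained in $X$. It is not a plane, since $\Cl(X)^G=\ZZ H$, and by assumption it is not a line. If it is a point, there is a second fixed point of $\PP^5$ outside its tangent hyperplane, and hence an invariant line. So all brackets are $(1)$ or $(1,1)$. One or two brackets $(1,1)$ give an invariant subspace of $\CC^6$ of dimension 2 or 4, and again an invariant line. Three such brackets give $V_4$.
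\end{proof}

If $X$ is given by diagonal forms, as it is when smooth, let $A\simeq C_2^5$ be the group of sign changes of the coordinates. Let $A^+\simeq C_2^4$ be the subgroup of even sign changes. For smooth $X$ we have $G'=G\cap A$.

The threefold $V_4$ has six nodes and contains eight planes, which generate $\Cl(V_4)$. Let $P_i\subset\CC^6$ be the subspace with coordinates $v_i,v_i'$, and let $\mathrm O_2$ be the orthogonal group of $v_iv_i'$. Automorphisms permute the root spaces $P_i$, so
$$\Aut(V_4)=(\mathrm O_2^3\rtimes S_3)/\{\pm1\},\qquad T=(\CC^*)^3/\{\pm1\}.$$
We write $\bar G$ for the image of $G$ in $\Aut(V_4)/T\simeq S_4\times C_2$.

\subsection{The threefolds $X_c$}

Let $\omega$ be a primitive cube root of unity. Write $\CC^6=U\otimes W$ with $\dim U=2$ and $\dim W=3$. A vector is a triple $u_i=(x_i,y_i)\in U$ indexed by $i\in\ZZ/3$, or equivalently a pair $x,y\in W$. Put $q_j(w)=\sum_i\omega^{ij}w_i^2$. We denote a quadratic form and its bilinear form by the same letter. For $c\ne0,1$ define $X_c$ by
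$$Q_1=q_1(x)+q_1(y)=0,\qquad Q_2=q_2(x)+c\,q_2(y)=0 .$$
Thus $Q_1=\sum\omega^ia(u_i)$ and $Q_2=\sum\omega^{2i}b(u_i)$ for nondegenerate binary forms $a,b$ without a common root. Any such pair of forms defines some $X_c$.

Let $\delta_i$ change the sign of $u_i$, let $\sigma$ permute the $u_i$ cyclically, and let $\tau(x,y)=(x,-y)$. We obtain four subgroups of $\Aut(X_c)$:
\begin{align*}
\Delta&=\{1,\delta_0,\delta_1,\delta_2\},& \Gamma&=\langle\Delta,\sigma\rangle\simeq A_4,\\
K&=\Delta\times\langle\tau\rangle,& \Gamma_1&=\Gamma\times\langle\tau\rangle .
\end{align*}

If $c^3\ne1$, then $X_c$ is smooth. Otherwise, exchanging $x$ and $y$ if necessary, we have $c=\omega^2$, and the equations become
\begin{equation}\label{toric}
x_0^2+\omega y_1^2=x_1^2+\omega y_2^2=x_2^2+\omega y_0^2 .
\end{equation}
This is $V_4$, and $K$ permutes its planes transitively. In all cases $\Cl(X_c)^{\Gamma_1}=\ZZ H$, and there is no $\Gamma$-invariant hyperplane.

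The Segre variety $\Sigma=\{u\otimes w\}$ meets $X_c$ in three smooth $\Gamma_1$-invariant curves of degree 4, which avoid the singular points:
\begin{gather*}
N_0=\{q_1(w)=q_2(w)=0\},\\
N_1=\{a(u)=q_2(w)=0\},\qquad N_2=\{b(u)=q_1(w)=0\}.
\end{gather*}
The curve $N_0$ consists of four lines, and $\Sigma$ is the union of the planes meeting all four. For $j=1,2$ the curve $N_j$ consists of two conics, whose planes lie in $Q_j$.

\begin{lemma}\label{normal}
An automorphism of $X_c$ that normalises $\Gamma$ has the form $h\otimes k$, where $k$ is a signed permutation matrix. The map $h$ preserves the pairs of roots of $a$ and of $b$ if the permutation is even, and interchanges them if it is odd. If the automorphism acts trivially on the pencil, then it lies in $K$.
\end{lemma}

\begin{proof}
The automorphism normalises the algebra $\operatorname{End}(W)$ spanned by $\Gamma$, so it equals $h\otimes k$. The matrix $k$ normalises $\Delta$ and is therefore monomial. The quadrics $Q_1,Q_2$ are the $\sigma$-fixed members of the pencil. Hence, up to scalars, $k$ permutes $q_1,q_2$ and preserves the remaining semi-invariant $q_0$. This gives the first two claims.

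An even $k$ multiplies $Q_1/Q_2$ by a cube root of unity, which is 1 only for $k\in\Delta$. The corresponding $h$ multiplies $a/b$ by $\pm1$, with the plus sign only for $h\in\{1,\tau\}$.
\end{proof}

\begin{propos}\label{cases}
Suppose that $\PP^5$ has no $G$-invariant line. Then in suitable coordinates one of the following holds:
\begin{enumerate}
\item[\rm(A)] $X$ is smooth and $G'\supset A^+$;
\item[\rm(B)] $X=V_4$, $G\cap T\ne1$, $\bar G\supset A_4$, and $G$ is transitive on the eight planes;
\item[\rm(C)] $X=X_c$, $G\supset\Gamma_1$ and $G'=K$;
\item[\rm(D)] $X=X_c$, $\Gamma$ is a normal subgroup of $G$, and $G'=\Delta$.
\end{enumerate}
In cases {\rm(A)} and {\rm(B)} we have $|G'|\ge16$.
\end{propos}

\begin{proof}
\emph{The smooth case.} The group $G''\subset\operatorname{PGL}_2(\CC)$ permutes the six singular quadrics with no invariant pair, so it is not a 2-group. If 5 divides its order, then $G''=C_5$, and $A^+$ is an irreducible $C_5$-module. Then either (A) holds, or $G$ is cyclic and has an invariant line.

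Otherwise $|G|=3\cdot2^k$. An element $\sigma$ of order 3 permutes the coordinates in two cycles, which we call $x_i$ and $y_i$. As a $\sigma$-module, $A=A^+\oplus\langle\tau\rangle$ with $A^+\simeq\mathbb F_4^2$. So, after renumbering the $y_i$ cyclically, $G'\cap A^+$ is trivial, or consists of the even sign changes of one triple, or is $\Delta$, or is $A^+$. If $G'$ contains an odd element, then it contains $\tau$.

Suppose that $\langle\sigma\rangle$ is not normal in $G''$. Then $G''$ contains $A_4$, which is transitive on the six singular quadrics, and an involution in $A_4$ fixes two of them. Lift this involution to a matrix $g$ representing an element of $G$ and multiplying these two forms by $1$ and $-1$. Then $g^2$ acts with opposite signs on the two corresponding coordinates, and with equal signs on each pair of coordinates exchanged by $g$. So $g^2$ is odd and $\tau\in G'$. Since $A_4$ preserves no partition into triples, $G'\cap A^+$ is $\Delta$ or $A^+$.

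Suppose that $\langle\sigma\rangle$ is normal in $G''$. If $G'\cap A^+=1$, then it is normal in $G$, and the 2-group $G/\langle\sigma\rangle$ preserves one of the three lines fixed pointwise by $\sigma$. If $G'\cap A^+$ consists of the even sign changes of $x$, then $G''$ acts on the plane $x=0$. It fixes one of the three $\sigma$-fixed points there and preserves the line through the other two. Both cases are excluded.

Thus either (A) holds, or $G\supset\Gamma$ and $G'=K$, or $\Gamma$ is normal and $G'=\Delta$.

\emph{The case $X=V_4$.} The group $G$ is transitive on the $P_i$, so 3 divides $|\bar G|$. If $\bar G\not\supset A_4$, then $\bar G$ normalises a subgroup of order 3 and preserves a pair of planes. This contradicts $\Cl(X)^G=\ZZ H$. An $A_4$-orbit of four planes spans $\PP^5$, so for the same reason $G$ is transitive on all eight. If $G\cap T\ne1$ we have (B), and $|G'|\ge4|G\cap T|\ge16$.

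Otherwise $G$ has a normal subgroup isomorphic to $A_4$. Each of its involutions lifts to an element of $\mathrm O_2^3$ that is the identity on one $P_i$ and a reflection on the other two. These lifts have trace 2, so none is conjugate to its negative. Hence they commute, and their product is $\pm1$. If it is $1$, their common fixed space gives a $G$-invariant plane with three $\sigma$-fixed points, and we find an invariant line as above. If it is $-1$, their negatives generate a Klein group whose involutions have trace $-2$. Then $\CC^6\simeq W\oplus W$, and our subgroup is $\Gamma$.

\emph{The equations.} In the remaining cases $\Delta$ acts trivially on the pencil and $\sigma$ does not. So the pencil is spanned by $\sum\omega^{ij}a(u_i)$ and $\sum\omega^{ik}b(u_i)$ with $j\ne k$. A substitution $u_i\mapsto\omega^{ri}u_i$ makes $\{j,k\}=\{1,2\}$. The forms $a,b$ are nondegenerate because the pencil has no quadric of rank 3. They have no common root because $X$ contains no $\Gamma$-invariant plane. Hence $X=X_c$, and Lemma \ref{normal} gives $G'\subset K$ also in the singular case.
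\end{proof}

\subsection{The case $G'\simeq C_2^2$}

The next proof uses the numerical two-ray game (see \cite{IP,JPR}) and a specialisation argument in the spirit of \cite{dFF}.

\begin{propos}\label{caseD}
In case {\rm(D)} the threefold $X$ is not $G$-solid.
\end{propos}

\begin{proof}
By Lemma \ref{normal}, $G/\Gamma$ embeds in the group $D_8$ of permutations of the roots of $ab$ that preserve their partition into two pairs. Its image does not contain the central element $\tau$, so it has order at most 2. If it fixes a root, then $X$ contains an invariant conic, and the projection from the plane of this conic has conics as fibres. Otherwise $G$ is generated by $\Gamma$ and
$$\rho(u_0,u_1,u_2)=(hu_0,hu_2,hu_1),\qquad h^2=1,$$
and we may assume that $b=a\circ h$.

\emph{An invariant sextic.} Choose a nonzero $p\in U$ with $a(hp)=2a(p,hp)$. If $hp=\pm p$, then $p$ is a common root of $a$ and $b$. So $p$ and $hp$ are independent. Let $R$ be the closure of the curve
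$$u_i=w_i\,(p+\omega^it\,hp),\qquad w_i^2=\omega^it-1 .$$
The coefficient of $t^2$ in $(t-1)a(p+t\,hp)$ vanishes, and so does the coefficient of $t$ in $(t-1)b(p+t\,hp)$. Hence $R\subset X$. The curve is clearly $\Gamma$-invariant. It is also $\rho$-invariant, with $t\mapsto t^{-1}$, because $(\omega^{-i}tw_{-i})^2=-t^3(\omega^it^{-1}-1)$.

Use the basis $p,\omega^ihp$ in the $i$-th copy of $U$. Then $R$ is the subscheme
$$q_1(w)=0,\qquad t\,q_0(w)+q_2(w)=0$$
of a Segre variety $\PP^1\times\PP^2$. So it is a smooth rational sextic cut out by quadrics.

\emph{The smooth case.} Let $Y\to X$ be the blow-up of $R$, with exceptional divisor $F$. Then $-K_Y=2H-F$ is free, and $(-K_Y)^3=6$. For $D=\alpha H-\beta F$ we have
$$K_Y^2D=10\alpha-14\beta,\qquad -K_YD^2=8\alpha^2-12\alpha\beta-2\beta^2 .$$
The last form has determinant $-52$ and does not represent zero.

Suppose that the anticanonical morphism contracts a prime divisor $D$. Then $D$ is a multiple of $7H-5F$, and it is contracted to a curve of Du Val singularities. A component $\ell$ of its general fibre has $D\cdot\ell\in\{-1,-2\}$. But $F\cdot\ell=2H\cdot\ell$, so $D\cdot\ell$ is divisible by 3, a contradiction.

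Let $Y^+$ be the flop of $Y$, or $Y$ itself if it is Fano. It is smooth \cite[\S6.2]{KM} and has a Mori contraction that completes the link. All these steps are $G$-equivariant. Suppose that this contraction has an exceptional divisor $F^+$. Put $e=K^2F^+$ and $f=-K(F^+)^2$, where $K=K_{Y^+}$ in this paragraph. Flops preserve these numbers, so
$$e^2-6f=52r^2,$$
where $r$ is the index of $\langle K,F^+\rangle$ in $\Pic(Y^+)$. We apply Mori's classification \cite{IP}. A contraction to a point has $f=-2$ and $e\in\{1,2,4\}$, which is impossible. So $Y^+$ is the blow-up of a curve of genus $g$ on a smooth Fano threefold of Picard rank one and index $r$. Here $f=2g-2$, and the anticanonical degree of that threefold is $6+2e+f$. For $r=1,2,3,4$ this degree is at most $22,40,54,64$ respectively. The only solution is $(r,e,f)=(2,14,-2)$. Then the distinct classes $F$ and $F^+$ have the same numbers $e,f$. This forces $F+F^+=-\frac{14}3K$, which is not integral.

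So the contraction is a fibration. It is a conic bundle, since our form does not represent zero.

\emph{The singular case.} Vary $a$, keeping $h$ fixed and $b=a\circ h$. This puts $X$ in a $G$-equivariant family $\mathcal X$ over a smooth curve, with smooth general member. After a finite base change, the conic bundle is defined on the generic fibre. Let $\mathcal B$ be the closure of the resulting family of rational curves in the relative Hilbert scheme. The universal curve over $\mathcal B$ maps properly and birationally to $\mathcal X$, so this map is invertible at the generic point of the divisor $X$. We obtain an equivariant rational map from $X$ to the two-dimensional special fibre of $\mathcal B$. Its fibres lie in limits of rational curves, so their components are rational curves.
\end{proof}

\section{Singularities of linear systems}

Let $Y$ be a three-dimensional $G$-Mori fibre space over a point. Let $\M\sim_\QQ-\mu K_Y$ be a $G$-invariant mobile linear system, with general members $M_1,M_2$. A \emph{centre} will mean a non-canonical centre of $(Y,\frac1\mu\M)$. We call a reduced curve \emph{non-canonical} if all its components are centres.

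\begin{theorem}[{see \cite{Co}, \cite[Chapter 3]{CS16}, \cite{Ka96}, \cite[\S2.2]{CDK}}]\label{known}
\leavevmode
\begin{enumerate}
\item[\rm(1)] Every $G$-Mori fibre space $Y'$ has an invariant very ample linear system with the following property. If its strict transform $\M$ under a $G$-birational map $Y\dashrightarrow Y'$ has no centres, then the map is an isomorphism.
\item[\rm(2)] An irreducible curve $C$ is a centre if and only if $\mult_C\M>\mu$. If a smooth point $p$ is a centre, then $\mult_p(M_1\cdot M_2)>4\mu^2$.
\item[\rm(3)] If a node or a point of type $\frac12(1,1,1)$ is a centre, then the exceptional divisor of its blow-up has negative discrepancy.
\item[\rm(4)] If $(Y,\lambda\M)$ is not klt along a curve $C$, then $\mult_C(M_1\cdot M_2)\ge4/\lambda^2$.
\end{enumerate}
\end{theorem}

The next two lemmas are versions of techniques used throughout \cite{CS16}.

\begin{lemma}\label{surface}
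Let $F\subset Y$ be a smooth del Pezzo surface, and put $D=\frac1\mu\M|_F$. Suppose that $-K_F-D$ is nef and that $F$ contains a centre other than a singular point of $Y$. Then this centre lies in a connected proper closed subset of $F$ that is invariant under the stabiliser of $F$. Every curve in this subset has multiplicity greater than 1 in $D$.
\end{lemma}

\begin{proof}
By inversion of adjunction, $(F,D)$ is not log canonical along the centre. Take the non-klt locus of $(F,(1-\varepsilon)D)$ for small $\varepsilon>0$. It is connected by the Koll\'ar--Shokurov theorem \cite{KM,La}.
\end{proof}

\begin{lemma}\label{nadel}
Let $Z$ be a $G$-irreducible non-canonical curve. Suppose that $\mult_C(M_1\cdot M_2)\le\mu^2$ for every irreducible curve $C\not\subset Z$. Then
$$h^0(\II_Z(-K_Y))=h^0(-K_Y)-\chi(\OO_Z(-K_Y)),$$
provided that $K_Y$ is Cartier.
\end{lemma}

\begin{proof}
Let $\lambda$ be the log canonical threshold of $\M$ at the generic points of $Z$. Then $\lambda<2/\mu$. By Theorem \ref{known}(4), the multiplier ideal $\mathcal J(\lambda\M)$ has finite colength in $\II_Z$. Nadel vanishing \cite[\S9.4]{La} applies to its twist by $-K_Y$. Hence $\II_Z(-K_Y)$ has no higher cohomology.
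\end{proof}

On $X$ we write $\M\subset|nH|$, so that $\mu=n/2$ and $\deg(M_1\cdot M_2)=4n^2$. A non-canonical curve therefore has degree at most 15.

\begin{lemma}\label{test}
A curve $Z\subset X$ cannot be non-canonical in any of the following cases:
\begin{enumerate}
\item[\rm(a)] $Z$ lies in a hyperplane and $\deg Z\ge8$;
\item[\rm(b)] $Z$ is a disjoint union of two reduced curves of the form $X\cap\PP^3$;
\item[\rm(c)] $Z$ lies on a Segre variety $\PP^1\times\PP^2\subset\PP^5$, and $\OO_{\PP^2}(1)$ has degree at least 8 on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the intersection of $M_1$ with the hyperplane has degree only $4n$. In (b), cut $X$ by two general hyperplanes, one through each $\PP^3$. In (c), cut $X$ by the span of $\PP^1\times\ell$ for a general line $\ell$. In both cases we get a quartic curve with no component in the base locus of $\M$. It meets $Z$ in at least eight smooth points of $X$, while its intersection number with $M_1$ is $4n$.
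\end{proof}

\section{Smooth intersections of two quadrics}

In this section $X$ is smooth or equal to $X_c$. The singular $X_c$ is included for use in Section 5. Squaring the coordinates gives the quotient map
$$\varphi\colon X\to X/A=\PP^3\subset\PP^5,\qquad\varphi^*\OO(1)=2H .$$
It is branched in six \emph{coordinate planes}. At a smooth point $p$ at most three coordinates vanish. If three do, the plane they define meets $X$ in four points, which form the $A$-orbit of $p$.

On $X_c$, a nontrivial element of $K$ changes the signs of one pair $x_i,y_i$, or of one coordinate from each pair. So the stabiliser in $K$ of a smooth point has order at most 2. The only curves fixed pointwise by nontrivial elements of $K$ lie in the three disjoint quartics $E_i=\{u_i=0\}$. Each $E_i$ is $K$-irreducible and is smooth away from the nodes of $X$.

\begin{lemma}\label{points}
Let $K_0=A^+$ with $X$ smooth, or $K_0=K$ with $X=X_c$. Let $Z$ be a $K_0$-invariant effective 1-cycle and $p$ a smooth point of $X$. Then $4\mult_pZ\le\deg Z$. Consequently no smooth point is a centre for a $K_0$-invariant system $\M$.
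\end{lemma}

\begin{proof}
We may assume that $Z$ is reduced and $K_0$-irreducible. If the orbit of $p$ has at least eight points, intersect $Z$ with the preimage of a general plane through $\varphi(p)$. If three coordinates of $p$ vanish, its orbit consists of four points cut out by a plane, and we use a general hyperplane through that plane. In the remaining case $K_0=K$, and the orbit consists of four points of some $E_i$. The inequality is clear for $Z=E_i$. For any other $Z$, use a general hyperplane through $E_i$.

For the last claim, average $M_1\cdot M_2$ over $K_0$ and apply Theorem \ref{known}(2).
\end{proof}

\subsection{The case $G'\supset C_2^4$}

\begin{propos}\label{caseA}
In case {\rm(A)} the threefold $X$ is $G$-birationally superrigid.
\end{propos}

\begin{proof}
We must exclude an $A^+$-irreducible non-canonical curve $Z$. Call the coordinates $x_1,\dots,x_6$. Suppose that $Z$ is an elliptic quartic $\{x_i=x_j=0\}$. The pair $\{i,j\}$ is not $G$-invariant, so a second such quartic is non-canonical. The two are disjoint or lie in a hyperplane, contrary to Lemma \ref{test}.

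So $A^+$ acts generically freely on $Z$, and $2\deg Z=16\deg\varphi_*(Z/A^+)$. Thus $\deg Z=8$, and $Z/A^+$ maps isomorphically onto a line $B$. By Lemma \ref{test}(a), $B$ lies in no coordinate plane. The function $x_1\cdots x_6/x_1^6$ is $A^+$-invariant, so the product of the six linear forms $x_i^2$ is a square on $B$. No four of them have a common zero. After renumbering, $x_1^2/x_2^2$, $x_3^2/x_4^2$ and $x_5^2/x_6^2$ are therefore constant on $B$.

It follows that $\varphi^{-1}(B)$ consists of eight smooth conics, one for each choice of square roots of these constants. Two conics that differ in two choices are disjoint. So $\varphi^{-1}(B)=Z\cup Z'$, where $Z'$ is a union of four disjoint conics. The preimage $S$ of a general plane through $B$ is a smooth K3 surface, and $Z+Z'\sim2H$ on it. With $m=\mult_Z\M$, the divisor
$$mZ'\sim(2m-n)H+(M_1|_S-mZ)$$
is big. This is impossible for a union of disjoint $(-2)$-curves.
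\end{proof}

\subsection{The case $G'\simeq C_2^3$}\label{secC}

Let $X=X_c$, let $\M$ be $\Gamma_1$-invariant, and let $Z$ be a $\Gamma_1$-irreducible curve with $m=\mult_Z\M>n/2$. By Lemma \ref{test}(b), $Z\ne E_0\cup E_1\cup E_2$. So $K$ acts generically freely on $Z$, and
$$\deg Z=4e,\qquad e=\deg\varphi_*(Z/K)\in\{1,2,3\}.$$
The same count shows that the degree of every $\Gamma_1$-invariant curve is divisible by 4. Put $B=\varphi(Z)$, $\xi_i=x_i^2$ and $\eta_i=y_i^2$.

Every component of $Z/K$ maps birationally onto its image. Indeed, if $Z/K$ is reducible, then it has three components, each of degree 1. If it is irreducible, then so is $B$, and being $\sigma$-invariant, $B$ lies in no coordinate plane. The degree of $Z/K\to B$ is then the order of a $\sigma$-invariant subgroup of $A/K\simeq\mathbb F_4$. As it is at most 3, it equals 1. The functions $x_iy_i/(x_jy_j)$ are $K$-invariant, and so:
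\begin{itemize}
\item[$(*)$] on each component of $B$, the ratio of any two nonzero products $\xi_i\eta_i$ is the square of a rational function.
\end{itemize}
A line in $B$ that lies in no coordinate plane is thus of one of two types. For \emph{type I}, $\xi_i$ and $\eta_i$ are proportional on it for each $i$. For \emph{type II}, the three products $\xi_i\eta_i$ have the same two distinct zeros.

\begin{lemma}\label{e1}
If $e=1$, then $Z$ is one of $N_0,N_1,N_2$.
\end{lemma}

\begin{proof}
Here $B$ is a $\sigma$-invariant line. For type II, the two zeros are fixed by $\sigma$. They are the points $\xi=0$ and $\eta=0$, so $B=\varphi(N_0)$. For type I, $\eta_i=\kappa\xi_i$ with $\kappa$ independent of $i$. Then $(1+\kappa)q_1(x)=(1+c\kappa)q_2(x)=0$ on $Z$, so $B$ is $\varphi(N_1)$ or $\varphi(N_2)$. The four $K$-irreducible curves over $B$ are permuted simply transitively by $A/K$, so only one of them is $\sigma$-invariant.
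\end{proof}

\begin{lemma}\label{e2}
We have $e\ne2$.
\end{lemma}

\begin{proof}
Otherwise $B$ is a smooth conic. Choose a parameter $t$ on $B$ that $\sigma$ multiplies by a primitive cube root of unity, so that
$$\xi_i=\omega^{ki}f(\omega^it),\qquad\eta_i=\omega^{ki}g(\omega^it)$$
for binary quadratic forms $f,g$ and some $k$. The linear forms on $\PP^3$ are spanned by $q_0(x),q_0(y),q_1(x),q_2(x)$, and $\sigma$ has three distinct eigenvalues on $H^0(B,\OO(1))$. So $q_1(x)$ and $q_2(x)$ are nonzero on $B$. Each is three times one of the terms of $f$. By the equations of $X$, the corresponding terms of $g$ are obtained by multiplying by $-1$ and $-1/c$. Hence $f$ and $g$ are not proportional, neither is a monomial, and $fg$ does not vanish at both $0$ and $\infty$.

By $(*)$, the set of zeros of odd order of $fg$ is $\sigma$-invariant. It is therefore empty or consists of four points.

If there are four points, then three coordinates vanish at each of them. Their 16 preimages lie on $Z$, and $d\varphi=0$ there. The preimage of a general conic through the four points has degree 32, and multiplicity at least 4 at these 16 points. Thus $32n\ge64m$, a contradiction.

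If the set is empty, then $f$ and $g$ are squares. So $\varphi^{-1}(B)$ is the $A$-orbit of a line $\ell$, and consists of 32 lines. Two of them, $\gamma\ell$ and $\gamma'\ell$, can meet only at a fixed point of $\gamma\gamma'$. The six coordinates vanish on $\ell$ either at six distinct points, or at three points in pairs $x_i,y_j$ with $i\ne j$. Hence $Z$ consists of eight disjoint lines in the smooth locus of $X$. Every other line of the orbit meets $Z$ in at most three points; in the first case this is because a coset of $K$ contains at most two changes of a single sign.

Let $F$ be the exceptional divisor of the blow-up of $Z$. The reduced curve $\varphi^{-1}(B)$ is cut out by quartics, so $4H-F$ is nef. This gives the contradiction
$$0\le(4H-F)(nH-mF)^2=16(n-2m)(n+m).\eqno\qed$$
\renewcommand{\qed}{}
\end{proof}

For the next two lemmas, suppose that $e=3$ and that $Z$ lies in the smooth locus of $X$. Since $12m^2>3n^2$ and every invariant curve has degree at least 4, Lemma \ref{nadel} applies. As $h^0(2H)=19$, it gives
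\begin{equation}\label{h}
h:=h^0(\II_Z(2H))=-5-\chi(\OO_Z).
\end{equation}

\begin{lemma}\label{double}
Under these assumptions, $Z$ has multiplicity at most 2 at every point.
\end{lemma}

\begin{proof}
Let $p\in Z$ and $P=\varphi(p)$. If $P$ is $\sigma$-fixed, then either no coordinate vanishes at $P$, or $P$ is one of the points $\xi=0$ and $\eta=0$.

First let $Z/K$ be irreducible, so that $B$ is an irreducible cubic. If $B$ is smooth at $P$, then near $p$ the curve $Z$ covers a smooth curve with degree at most 2. Otherwise $P$ is the double point of $B$, and it is $\sigma$-fixed. If no coordinate vanishes there, then $\varphi$ is \'etale at $p$. If three vanish, the preimage of a general plane through $P$ is singular at $p$ and meets $Z$ there with multiplicity 4. In each case $\mult_pZ\le2$.

Now let $Z=Z_0\cup Z_1\cup Z_2$, where the $Z_i$ are $K$-irreducible quartics permuted by $\sigma$. They are smooth by Lemma \ref{points}. Suppose that $p$ lies on all three, and let $B_i=\varphi(Z_i)$.

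If the lines $B_i$ coincide, then $Z$ is residual to some $N_j$ in $\varphi^{-1}(\varphi(N_j))$. For $j=1,2$ this preimage has only double points. For $j=0$ the curve $Z$ consists of twelve lines meeting like the edges of a cube, with independent directions at the vertices. Then $\chi(\OO_Z)=-4$, contrary to \eqref{h}.

So the $B_i$ are distinct, and $P$ is $\sigma$-fixed. They are not of type I, because distinct transversals to the three skew lines $\varphi(E_i)$ are disjoint. Suppose that they are of type II. We may assume that $B_0$ joins the points $\xi_0=\eta_1=\eta_2=0$ and $\eta_0=\xi_1=\xi_2=0$. Then no coordinate of $P$ vanishes. Setting $\eta_0,\xi_1,\xi_2$ to zero in $P$ gives a vector $P'$ representing a point of $\PP^3$. By symmetry, so does the vector $P''$ obtained by setting $\eta_1,\xi_2,\xi_0$ to zero. The nonzero coordinates of $P'+P''-P$ are exactly $\xi_2$ and $\eta_2$. This contradicts $E_0\cap E_1=\varnothing$.

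Thus a coordinate, say $\xi_0$, vanishes on $B_0$, and $P$ is the point $\xi=0$. If $\xi_1$ or $\xi_2$ also vanishes on $B_0$, then two of the $Z_i$ lie in a hyperplane, contrary to Lemma \ref{test}(a). Otherwise $\xi_1/\xi_2$ is constant on $B_0$, and by $(*)$ so is $\eta_1/\eta_2$. Hence $Z_0$ is a pair of disjoint conics. It contains points with $x_0=y_1=y_2=0$, and on the threefold \eqref{toric} such points are nodes. So $X$ is smooth, and the two conics belong to one pencil on the smooth quartic del Pezzo surface $x_0=0$. A general conic of the residual pencil meets $Z_0$ in four points. This gives $2n\ge4m$, a contradiction.
\end{proof}

\begin{lemma}\label{e3}
If $Z$ lies in the smooth locus of $X$, then $e\ne3$.
\end{lemma}

\begin{proof}
Suppose that $e=3$, and let $\widetilde Z$ be the normalisation of $Z$. All $K$-orbits on $Z$ have length 4 or 8. Therefore
\begin{equation}\label{mod4}
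\chi(\OO_Z)\equiv\chi(\OO_{\widetilde Z})\pmod4,
\end{equation}
and $\chi(\OO_{\widetilde Z})$ is even by the Hurwitz formula. So $h$ is odd.

By Lemma \ref{double}, $Z$ has planar singularities and is a local complete intersection. Let $Y\to X$ be its blow-up, $F$ the exceptional divisor, and $D=-K_Y=2H-F$. Then $F^3=-24+2\chi(\OO_Z)$, and
$$H^2D=8,\qquad HD^2=4,\qquad D^3=2h-6,\qquad \M_Y\sim mD-(2m-n)H,$$
where $\M_Y$ is the strict transform of $\M$.

\emph{Step 1: $h=1$.} Suppose that $h\ge3$. The quadric sections through $Z$ have no fixed component, since there is no invariant hyperplane. Two general ones meet in $Z$, with multiplicity one, and in a residual cycle of degree 4. If the base locus contained a curve outside $Z$, the orbit of that curve would be the whole residual cycle. The base locus would then contain a reduced complete intersection of two quadric sections, which forces $h=2$. So $D$ is nef. The Hodge index theorem gives $8D^3\le16$, whence $h=3$ and $D^3=0$. Then $D^2\cdot\M_Y<0$, which is impossible.

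Let $S$ be the unique quadric section through $Z$. It is $\Gamma_1$-invariant.

\emph{Step 2: $S$ is normal.} It suffices to show that its singularities are isolated. A $\Gamma_1$-semi-invariant quadratic form is either diagonal or a multiple of some $q_j(x,y)$.

In the first case $S=\varphi^{-1}(\Pi)$ for a $\sigma$-invariant plane $\Pi$. The singularities are isolated unless $\Pi$ contains the intersection of two coordinate planes, and hence its $\sigma$-orbit. The three lines $\xi_i=\xi_j=0$ are not coplanar, and the same holds for $\eta$. For fixed $k$, the three lines $\xi_i=\eta_{i+k}=0$ can meet only at images of nodes. If they do meet, then $S$ is the union of the eight planes of $V_4$. As $Z$ avoids the nodes, its degree would then be divisible by 8.

In the second case $S$ contains no component of any $E_i$. Suppose that $S$ is singular along a curve. A general point of this curve has all $u_i\ne0$, and lies in the kernel of a nonzero form $\alpha Q_1+\beta Q_2+2\gamma q_j(x,y)$. All three blocks of this form are then degenerate:
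$$\alpha^2\omega^{2i}+(1+c)\alpha\beta+c\beta^2\omega^{i}=\gamma^2\omega^{2ij},\qquad i=0,1,2 .$$
There is no solution for $j=0$, and the cases $j=1,2$ are symmetric. For $j=1$ we get $\beta=0$ and $\gamma=\pm\alpha$. The kernel is a plane $y=\mp x$, which meets $X$ in a curve only when $c=-1$. In that case $X$ is smooth, $S$ is irreducible, and
$$S=\{q_1(x+y)=q_1(x-y)=q_2(x+y,x-y)=0\}.$$
So $S$ is swept out by lines joining two conics, and these lines are parametrised by a curve of bidegree $(2,2)$. Since $2m>n$, a general such line meets $Z$ at most once. Hence $Z$ is a union of twelve lines or is birational to the parameter curve. Thus $\chi(\OO_{\widetilde Z})\in\{12,1,0\}$. But $\chi(\OO_Z)=-6$ by \eqref{h}, contrary to \eqref{mod4}.

\emph{Step 3.} The strict transform of $S$ belongs to $|-K_Y|$. Let $S'$ be the minimal resolution of its normalisation. Then $-K_{S'}$ is represented by an effective divisor lying over finitely many points of $S$. So every irreducible curve $C\subset S'$ with $H\cdot C>0$ has $C^2\ge-2$. Let $R$ be the pull-back to $S'$ of a general member of $\M_Y$. Then $H\cdot R=4m-8(2m-n)<4m$.

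Suppose that $(D+H)\cdot C<0$ for an irreducible curve $C\subset S'$. As $D$ is nef over $X$, we have $H\cdot C>0$. Hence $D\cdot C\le-2$ and $R\cdot C<-2m$. So $C$, and likewise each of its translates, has coefficient greater than $m$ in $R$. These curves have total degree at least 4, contrary to $H\cdot R<4m$. Therefore $D+H$ is nef on $S'$. But $D^3=-4$ gives
$$(D+H)\cdot R=-12(2m-n)<0,$$
a contradiction.
\end{proof}

\begin{lemma}\label{untwist}
Let $G\supset\Gamma_1$, and let $\M\subset|nH|$ be a $G$-invariant mobile system with a non-canonical curve in the smooth locus of $X_c$. Then some $N_j$ is non-canonical and $G$-invariant, and a $G$-birational involution of $X_c$ takes $\M$ into $|n'H|$ with $n'<n$. Moreover, $X_c$ has a non-biregular $G$-birational involution whenever $N_0$ is $G$-invariant.
\end{lemma}

\begin{proof}
By Lemmas \ref{e1}, \ref{e2} and \ref{e3}, the non-canonical curves in the smooth locus make up a union of some of the $N_j$. By Lemma \ref{test}(c), $N_1$ and $N_2$ do not both occur. Since $N_0$ consists of lines and the other two of conics, each $N=N_j$ that occurs is $G$-invariant. We construct a non-biregular $G$-birational involution $\iota$ preserving a linear system $\mathcal Q\subset|2H|$ whose base scheme is $N$.

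\emph{Two conics.} By symmetry take $N=N_1$. In the coordinates $x',y'=x\pm\sqrt{-1}\,y$ we have
$$Q_1=q_1(x',y'),\qquad4Q_2=(1-c)\bigl(q_2(x')+q_2(y')\bigr)+2(1+c)q_2(x',y'),$$
and the conics lie in the planes $x'=0$ and $y'=0$. If $c=-1$, a one-parameter family of lines in $X$ meets both conics, so $N$ is not non-canonical. Hence $c\ne-1$. Let $\mathcal Q$ be spanned by the products $x_i'y_k'$. It defines a map of degree 2, with Galois involution
$$\iota(x',y')=\bigl(q_2(y')\,x',\ q_2(x')\,y'\bigr).$$
So $\iota$ commutes with $G$. The divisors $q_2(x')=0$ and $q_2(y')=0$ are distinct. Their common part is $\Gamma_1$-invariant and hence empty. Thus $\iota$ has degree 3.

\emph{Four lines.} Regard a point of $X$ as a linear map $g\colon U^*\to W$. For general $g$, the image is a general two-dimensional subspace $W'\subset W$, so the binary forms $g^*q_1$ and $g^*q_2$ have no common root. There is a reflection $r$ of $U^*$, unique up to sign, that preserves both forms. Put $\iota(g)=g\circ r$. This map preserves the coefficients of $g^*q_1$ and $g^*q_2$, so it is a birational involution of $X$. It changes the signs of the $2\times2$ minors of $g$. These coefficients and minors span a system $\mathcal Q$ with base scheme $N_0$. An automorphism preserving $N_0$ preserves $\Sigma$ and the pencil $\langle q_1,q_2\rangle$, so it commutes with $\iota$.

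If $\iota$ were linear, it would preserve every $U\otimes W'$, and $r$ would be constant. One linear functional would then vanish on all the forms $g^*q_1$ and $g^*q_2$. This would make $a$ and $b$ proportional. So $\iota$ is not biregular.

\emph{The degree.} Let $\iota$ be given by a mobile subsystem of $|dH|$, so that $d\ge2$. Choose a resolution $\pi\colon Y\to X$ such that $\pi'=\iota\circ\pi$ is a morphism and the inverse image of $\II_N$ under $\pi'$ is $\OO_Y(-F)$. Since $\iota$ preserves $\mathcal Q$, we have $\pi_*F\sim(2d-2)H$. With $m=\mult_N\M$, the fixed part of $\pi'^*\M$ contains $mF$. Hence
$$n'\le dn-(2d-2)m=n-(d-1)(2m-n)<n,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(1)]
By Propositions \ref{cases} and \ref{caseA}, only case (C) remains. Let $X'$ be a $G$-Mori fibre space that is $G$-birational to $X$, and fix a linear system on it as in Theorem \ref{known}(1). Choose a $G$-birational map $X\dashrightarrow X'$ for which the strict transform $\M$ has the least $n$. By Lemmas \ref{points} and \ref{untwist}, there are no centres. So the map is an isomorphism.

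If $G''\not\supset A_4$, then $\langle\sigma\rangle$ is normal in $G''$, and $\Gamma$ is normal in $G$. By Lemma \ref{normal}, $N_0$ is $G$-invariant, so $X$ is not superrigid. If $G''\supset A_4$, then the pencil has no invariant set of one or two quadrics. The curves $N_1$ and $N_2$ determine $Q_1$ and $Q_2$, while $N_0$ determines $\Sigma$ and hence the pair $\{Q_1,Q_2\}$. So no $N_j$ is $G$-invariant, no invariant mobile system has a centre, and $X$ is superrigid.
\end{proof}

\section{The intersection of two quadrics with $\Cl(X)$ of maximal rank}

Let $X=V_4$, and assume case (B) or (C). Let $\widehat G$ be the preimage of $G$ in $\mathrm O_2^3\rtimes S_3$. It acts on the product $(\PP^1)^3$ of the closures of the conics $v_iv_i'=1$. The formulas $v_i=z_i$, $v_i'=z_i^{-1}$ give the $G$-birational map $X_{24}\dashrightarrow V_4$ of \cite{CDK}. In the lattice
$$\Lambda=\ZZ^3+\ZZ\cdot\tfrac12(1,1,1),$$
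the fan of $X_{24}$ has the six rays $\pm e_i$, and the fan of $V_4$ has the eight rays $\frac12(\pm1,\pm1,\pm1)$. The group $G$ is transitive on each set. So $X_{24}$ is a $G$-Mori fibre space over a point, with eight singular points of type $\frac12(1,1,1)$.

\begin{lemma}\label{link}
Let $\M\sim_\QQ-\mu K_{V_4}$ and $\M'\sim_\QQ-\mu'K_{X_{24}}$ be corresponding invariant mobile systems. The blow-up of a node has discrepancy $\mu'/\mu-1$ for $(V_4,\frac1\mu\M)$. The blow-up of a singular point has discrepancy $\mu/\mu'-1$ for $(X_{24},\frac1{\mu'}\M')$.
\end{lemma}

\begin{proof}
Blowing up all singular points of either threefold gives a fan with the same fourteen rays. Let $D_8$ and $D_6$ be the sums of the divisors in the two orbits. They form a basis of the invariant rational divisor classes, and the anticanonical class is $D_8+D_6$. Pushing forward to the two threefolds shows that the strict transform of $\M$ has class $\mu D_8+\mu'D_6$. Both formulas follow.
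\end{proof}

In case (B) the group $\widehat G$ contains the $p$-torsion subgroup $\mumu_p^3\subset(\CC^*)^3$ for some prime $p$. Indeed, for odd $p$ the $p$-torsion of $T$ is an irreducible $A_4$-module. The elements of order 2 form two $A_4$-orbits, those of $(-1,1,1)$ and $\sqrt{-1}\,(1,1,1)$, and each generates a subgroup containing the image of $\mumu_2^3$.

\begin{lemma}\label{V4B}
In case {\rm(B)}, every centre of an invariant mobile system on $V_4$ is a node.
\end{lemma}

\begin{proof}
The stabiliser of each of the eight planes acts irreducibly on it, and $\frac1\mu\M$ has degree 2 there. By Lemma \ref{surface}, the planes contain no centre other than a node.

Consider the $\mumu_p^3$-orbit of a point of the open torus. For $p=2$ it consists of four points cut out on $X$ by a plane $v_i=c_iv_i'$. For odd $p$ it consists of $p^3$ points of a finite set $v_i^p=c_iv_i'^p$. Intersecting $M_1\cdot M_2$ with a general combination of these equations, we see from Theorem \ref{known}(2) that the point is not a centre.

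Let $Z$ be a $G$-irreducible non-canonical curve meeting the torus. Each branch of $Z$ at the boundary has a nonzero vector $\lambda=(\operatorname{ord}z_i)\in\Lambda$. The degree of $Z$ is the sum of the numbers $\|\lambda\|=\max|\lambda_i|$ over these branches. An element of $T$ that preserves a branch fixes a point of the open orbit in the toric divisor defined by $\lambda$. So it lies in the one-dimensional subtorus $T_\lambda$ defined by $\lambda$. The $G$-orbit of the branch thus contributes at least
$$|\bar G\lambda|\cdot k\cdot\|\lambda\|,\qquad k=[G\cap T:G\cap T_\lambda],$$
to the degree. If $\|\lambda\|=\frac12$, then $|\bar G\lambda|=8$ and $k\ge4$, and the contribution is at least 16. Otherwise $\|\lambda\|\ge1$ and $k\ge2$. Also $|\bar G\lambda|\ge8$, unless $\lambda$ lies on a coordinate axis, where $|\bar G\lambda|=6$. Since $\deg Z\le15$, we conclude that $k=p=2$, and that $Z$ has exactly two branches for each vector $\pm e_i$ and no others.

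So $\deg Z=12$, and each function $z_i^2=v_i/v_i'$ has degree 4 on $Z$. The map $(z_0^2,z_1^2,z_2^2)$ is the quotient of the torus by the image of $\mumu_2^3$, which has order 4. It takes $Z$ to a curve of tridegree $(1,1,1)$ in $(\PP^1)^3$.

If this curve is irreducible, then after linear changes in the $P_i$ the three functions $v_i/v_i'$ agree on $Z$. Lemma \ref{test}(c) applies, since $12-4=8$. Otherwise it is a union of three lines. Then $Z$ is a union of three curves $X\cap\PP^3$, each obtained by fixing two of the ratios $v_i/v_i'$. Any two of these lie in a hyperplane or are disjoint, so Lemma \ref{test}(a) or (b) applies.
\end{proof}

\begin{lemma}\label{V4C}
In case {\rm(C)}, suppose that the blow-ups of the nodes have non-negative discrepancy. Then no non-canonical curve passes through a node.
\end{lemma}

\begin{proof}
Let $Z$ be such a curve, chosen $\Gamma_1$-irreducible. We use the notation of \S\ref{secC}. Let $s$ be the common value of the three forms in \eqref{toric}, so that $s=0$ is the union of the eight planes. The stabiliser of a plane permutes its three nodes cyclically. If $Z$ lay in $s=0$, some plane would contain a part of $Z$ of degree at least 2, giving $2m\le n$. So $B$ meets the plane $s=0$ properly. It contains the three images of the nodes. Hence $e=3$, the curve $B$ is smooth at these points, and $s$ is a local parameter there.

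Let $o$ be a node at which only $x_0,y_1$ are nonzero. Its exceptional divisor is the quadric
$$Q=\{x_1^2+\omega y_2^2=x_2^2+\omega y_0^2\}.$$
The stabiliser of $o$ in $K$ acts on $Q$ by the sign changes of $x_2$ and $y_2$, and so interchanges the rulings. The strict transform of $\M$ has bidegree $(\nu,\nu)$ on $Q$, with $\nu\le\mu$.

Suppose that the strict transform of $Z$ meets $Q$ in more than one point. By invariance, two of these points do not lie on a common ruling. A general conic through them gives $2\nu\ge2m$, which is false.

So there is just one point. It is fixed by the stabiliser, so $x_2=y_2=0$ and $x_1y_0\ne0$ there. On $B$ at $\varphi(o)$, the forms $\xi_1,\eta_0$ therefore have order 1, while $\xi_2,\eta_2$ have order at least 2. If the component of $B$ through $\varphi(o)$ is a line, then $Z\supset E_2$, which was excluded. If $B$ is an irreducible cubic, then $\xi_2\eta_2$ has odd order by $(*)$, since $\xi_0\eta_0$ has order 1. So one of $\xi_2,\eta_2$ has order at least 3. It also vanishes at the image of another node, contrary to $\deg B=3$.
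\end{proof}

Stor \cite{St} has classified the groups for which $(\PP^1)^3$ is superrigid. For the groups that occur here we give a direct proof of the statement we need.

\begin{lemma}\label{X24}
In cases {\rm(B)} and {\rm(C)}, a $\widehat G$-invariant mobile system $\M$ on $(\PP^1)^3$ has no centres. Hence every centre of a $G$-invariant mobile system on $X_{24}$ is a singular point.
\end{lemma}

\begin{proof}
The cycle $M_1\cdot M_2$ has tridegree $(8\mu^2,8\mu^2,8\mu^2)$. A \emph{fibre} will mean a fibre of one of the three projections to $\PP^1$. Lemma \ref{surface} applies to every fibre, and the curves in the resulting subset have total bidegree at most $(1,1)$.

\emph{Case} (B). An invariant non-canonical curve meets a general fibre $F$ in a $\mumu_p^2$-invariant set. Two points of this set lie on a ruling. Otherwise the set would consist of torus-fixed points of $F$, and the curve would contain all twelve torus-invariant lines, which again gives two such points. The ruling is then a fixed curve of the mobile system $\M|_F$, a contradiction.

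A $\mumu_p^2$-invariant curve of bidegree at most $(1,1)$ lies in the toric boundary of the fibre. So Lemma \ref{surface} excludes points of the open torus. The stabiliser of a torus-invariant fibre also contains an element exchanging $0$ and $\infty$ in both factors. It therefore has no invariant curve of this kind and no fixed point. This excludes the remaining points.

\emph{Case} (C). We may assume that $G=\Gamma_1$. By \eqref{toric}, the sign changes of $x_i,y_{i+1}$ form a Klein group $D_4$ acting faithfully on the $i$-th factor $\PP^1$. The preimage $\widehat K\subset D_4^3$ of $K$ has order 16 and meets each factor trivially. So it projects isomorphically onto the product of any two factors. Call a point of $\PP^1$, and the fibre over it, \emph{special} if the point has nontrivial stabiliser in $D_4$.

The stabiliser in $\widehat K$ of a special fibre acts on each of its two factors through all of $D_4$. It contains an element acting nontrivially on just one of them. So it has no fixed point and no invariant curve of bidegree at most $(1,1)$. By Lemma \ref{surface}, special fibres contain no centres.

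Let $p$ lie in no special fibre. Each fibre through $p$ contains four points of its $\widehat K$-orbit. So if $C$ is a $\widehat K$-irreducible curve, every nonzero entry of its tridegree is at least $4\mult_pC$. If $C$ passes through $p$ and only one entry is nonzero, then $C$ consists of 16 disjoint lines. In either case the sum of the entries is at least $8\mult_pC$. Averaging gives $\mult_p(M_1\cdot M_2)\le3\mu^2$, so $p$ is not a centre.

A $\widehat K$-invariant curve meets a general fibre in orbits of length 4, apart from the points on intersection lines of two special fibres. Those lines also come in orbits of length 4. So all entries of its tridegree are divisible by 4. A $\widehat G$-irreducible non-canonical curve $Z$ must therefore have tridegree $(4,4,4)$, and Lemma \ref{nadel} applies to it. This gives $24+\chi(\OO_Z)\le27$.

No component of $Z$ lies in a special fibre. So $Z$ is not a union of lines, it is $\widehat K$-irreducible, and $\widehat K$ acts generically freely on it. Each of the maps $Z/\widehat K\to\PP^1/D_4$ has degree 1. Thus the normalisation of $Z$ is a $\widehat K$-cover of $\PP^1$. The inertia element of a branch is nontrivial exactly in the factors where the point is special, and the corresponding coordinates are local parameters. An element of $\widehat K$ is never nontrivial in just one factor, so the inertia group is the whole stabiliser of the point. Hence $Z$ is smooth.

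Each map $\PP^1\to\PP^1/D_4$ has three branch points, and each inertia element is nontrivial in two or three factors. So our cover has $r=3$ or $r=4$ branch points, and $\chi(\OO_Z)=16-4r$. The bound above forces $r=4$. The monodromy group is generated by four involutions with product 1, so its order is at most 8. Therefore $Z$ consists of two disjoint elliptic curves $Z_1,Z_2$ of tridegree $(2,2,2)$.

By Riemann--Roch, each $Z_i$ lies in a pencil of surfaces of tridegree $(1,1,1)$. Distinct points of $Z$ in a general fibre differ in both coordinates. So $Z_i$ lies on no surface of smaller tridegree, all members of the pencil are irreducible, and its base scheme is $Z_i$. General members of the two pencils meet in a curve of tridegree $(2,2,2)$ with no component in the base locus of $\M$. This curve meets each $Z_i$ in six points. Thus $12\mu\ge12\mult_Z\M$, a contradiction.

The last claim follows because $(\PP^1)^3\to X_{24}$ is \'etale over the smooth locus.
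\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(2)]
By Lemma \ref{line} and Proposition \ref{cases}, $X=V_4$ and case (B) or (C) holds. Let $X'$ be a $G$-Mori fibre space that is $G$-birational to $X$, and fix a linear system on it as in Theorem \ref{known}(1). Among all $G$-birational maps from $V_4$ or $X_{24}$ to $X'$, choose one with the least $\mu$. This is possible because $2\mu$ is a positive integer.

By Lemma \ref{link}, the blow-ups of the singular points have non-negative discrepancy. So these points are not centres, by Theorem \ref{known}(3). On $X_{24}$ there are no other centres, by Lemma \ref{X24}. On $V_4$ there are none by Lemma \ref{V4B} in case (B), and by Lemmas \ref{points}, \ref{untwist} and \ref{V4C} in case (C). So the map is an isomorphism. The two models are distinct because $X_{24}$ is not Gorenstein.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
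Clearly (a) implies (b). Lemma \ref{line} and Propositions \ref{cases} and \ref{caseD} show that (b) implies (c). Assume (c). By Theorem \ref{main2}, $X$ is $G$-solid, and neither $\PP^3$ nor a smooth quadric is among its $G$-Mori models. A singular quadric is excluded as well, because the projection from its vertex is equivariant and has rational fibres. So (a) holds.
\end{proof}

\end{document}
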